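# Covering arrays of strength t need only v^{t−1+o(1)} log k rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let CAN(t,k,v) be the least number of rows in a covering array of strength t with k columns and v symbols. For fixed t ≥ 3 and k → ∞, the coefficient of log k in CAN(t,k,v) was known to lie between Ω(v^{t−1}) and O(v^t/log v). We prove that it is v^{t−1+o(1)}. More precisely, CAN(t,k,v) = v^{t−1+o(1)}(v + log k) as v → ∞, uniformly in k.

## 1. Introduction

Throughout, log is the binary logarithm. An N × k array over v symbols is a *covering array of strength t* if, in any t columns, each of the v^t possible tuples occurs in some row. Equivalently, the columns are t-wise qualitatively independent partitions of an N-set. Let CAN(t,k,v) be the least such N, and put

$$d(t,v)=\limsup_{k\to\infty}\frac{\mathrm{CAN}(t,k,v)}{\log k}.$$

### Previous results

Gargano, Körner and Vaccaro [8] proved that d(2,v) = v/2. Fixing the symbols in t − 2 columns gives d(t,v) ≥ v^{t−1}/2.

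For t ≥ 3, Godbole, Skipper and Sunley [9] proved d(t,v) = O(tv^t). Lower-order terms were improved in [7, 11]. The best previous order of magnitude is due to Das and Mészáros [5] and to Colbourn, Lanus and Sarkar [4]. For prime powers v, in the form given in [5], the known bounds were

$$\frac{v^{t-1}}2\;\le\; d(t,v)\;\le\;\frac{(t-1)\,v^t}{2\log v-\log(v+1)}.$$

Thus the exponent of v was unknown for every t ≥ 3. Das and Mészáros point out this gap. Sarkar, Colbourn, De Bonis and Vaccaro [12] obtain O(v^{t−1} log k) rows for arrays that may miss some tuples, and call this size "a goal that has not been reached for covering arrays".

### The new result

We determine the exponent for every strength. Write

$$\lambda(v)=\sqrt{\log v\cdot\log(4\log v)}.$$

**Theorem 1.** *For all integers k ≥ t ≥ 2 and v ≥ 2,*

$$\tfrac13\,v^{t-1}\bigl(v+\log(k-t+2)\bigr)\;\le\;\mathrm{CAN}(t,k,v)\;\le\;2^{28t\lambda(v)}\,v^{t-1}\,(v+\log k).$$

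*In particular, for every fixed t,*

$$d(t,v)=v^{t-1+o(1)}\qquad(v\to\infty).$$

The lower bound is standard. The new part is the upper bound for t ≥ 3. It improves the previous bound on d(t,v) by a factor v^{1−o(1)}, and it is sharp up to a factor v^{o(1)} for every k. For example, v^{t+o(1)} rows suffice for 2^v columns, although v^t rows are needed already for t columns.

### Method and credit

Our construction has a parallel in the work of Shi, Tang and Yin [13] on detecting arrays. They characterize these arrays by a private-row condition, called extendibility, and pass to large alphabets by Kronecker products. We also use private rows and a product. Our private rows carry a prescribed label (Section 2). Our product multiplies the logarithm of the number of columns as well as the alphabet size (Section 3). No theorem of [13] is needed in the proof.

At strength two, isolating an extreme position where two words differ is the idea of [8]. Alon and Alweiss [1] iterated it and made it quantitative. Fotakis, Platanos and Tolias [6] recently constructed pairwise qualitatively independent partitions from cyclic shifts and integer point sets. Lemma 2 below, which uses Behrend's spheres [3], belongs to this line of work. We claim no novelty for it or for the case t = 2.

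At higher strength, several difference vectors must be controlled at once, and they interfere with one another. The main new step, Lemma 3, handles this by a dichotomy. Cut the coordinates into blocks and consider the span of the differences.

- If every block sees the span either injectively or not at all, we isolate one block. The label of the isolating row shrinks the alphabet, and this nearly pays for the step.
- Otherwise, some block splits the span into a nontrivial kernel and image, and we treat these separately.

## 2. Isolating arrays

An *(m,M)-isolating array* has m columns, and each entry is either blank or one of M labels. It must satisfy the following condition:

> For every nonempty set S of columns and every label p, some row has exactly one nonblank entry in the columns of S, and this entry is p.

Let I(m,M) be the least number of rows of such an array. Deleting columns, or replacing a label by blanks, shows that I is nondecreasing in both arguments. Stacking arrays with disjoint label sets gives

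$$I(m,jM)\le j\,I(m,M)\qquad(j=1,2,\dots).\tag{1}$$

**Lemma 2.** *For all positive integers W, B and ℓ,*

$$I(W^\ell,B^\ell)\le \ell B^2(W+B)^\ell .$$

*Proof.* The columns are the points z ∈ {0,…,W−1}^ℓ. The labels are the points p ∈ {0,…,B−1}^ℓ. The rows are the pairs (c,ρ) with

$$c\in\{-(B-1),\dots,W-1\}^\ell,\qquad \rho\in\{0,1,\dots,\ell(B-1)^2\}.$$

There are at most ℓB²(W+B)^ℓ rows. The entry in row (c,ρ) and column z is z − c if this vector is a label and ‖z − c‖² = ρ, where the norm is Euclidean. Otherwise the entry is blank.

Given S and p, choose z ∈ S minimizing ⟨z,p⟩. Take c = z − p and ρ = ‖p‖². This row has entry p in column z. For any other z′ ∈ S,

$$\|z'-c\|^2=\|p\|^2+2\langle z'-z,p\rangle+\|z'-z\|^2>\rho ,$$

so the entry in column z′ is blank. ∎

From now on, D ≥ 2 is a power of two, and

$$Q=D^D,\qquad \beta=6D^5 .$$

Lemma 2 with (W,B,ℓ) = (Q,Q,n) gives, for n ≥ 1,

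$$I(Q^n,Q^n)\le nQ^2(2Q)^n\le Q^2(\beta Q)^n.\tag{2}$$

Lemma 2 with (W,B,ℓ) = (D,D²,D) gives

$$I(Q,Q^2)\le D^5(1+1/D)^DQ^2\le 3D^5Q^2.$$

Hence, by (1),

$$I(Q,2Q^s)\le \beta Q^s\qquad\text{for every integer } s\ge2.\tag{3}$$

## 3. Extending families of linear maps

Unless stated otherwise, linearity and dimension are over 𝔽₂. A family 𝓛 of linear maps X → Y is *s-extending* if the following holds:

> For every subspace U ⊆ X of dimension at most s and every linear map T: U → Y, some L ∈ 𝓛 agrees with T on U.

Fix an integer τ ≥ 1. Since Q is a power of two, there is a field K of order Q and characteristic two. For n ≥ τ put

$$X_n=\mathbb F_2^{\,Q^{n-\tau}},\qquad Y_n=K^n .$$

For 1 ≤ s ≤ τ, let 𝓛(s,n) be a smallest s-extending family of maps X_n → Y_n, and let f(s,n) be its size. Such a family exists, because the family of all linear maps is s-extending.

**Lemma 3.** *If 2 ≤ s ≤ τ < n, then*

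$$f(s,n)\le \beta Q^s f(s,n-1)+Q\sum_{a=1}^{s-1}f(a,n)\,f(s-a,n).$$

*Proof.* Write x ∈ X_n as (x₁,…,x_Q), with blocks x_j ∈ X_{n−1}. Let π_j: X_n → X_n keep block j and replace the other blocks by zero. We define two families of maps.

*The product family.* Note that n ≥ s + 1. Let 𝓗 be the set of K-hyperplanes of Y_n of the form

$$\{y:\ \alpha_1y_1+\dots+\alpha_{s+1}y_{s+1}=0\},\qquad 0\ne\alpha\in K^{s+1}.$$

Then |𝓗| = (Q^{s+1} − 1)/(Q − 1) ≤ 2Q^s. Any s vectors of Y_n lie in a common member of 𝓗, since s homogeneous equations in s + 1 unknowns have a nonzero solution. For each H ∈ 𝓗, fix a linear isomorphism ι_H: Y_{n−1} → H.

By (3), there is an isolating array A with Q columns, label set 𝓗 and at most βQ^s rows. For each row i of A and each L ∈ 𝓛(s,n−1), take the linear map

$$P_{i,L}(x)=\sum_{j:\ A_{ij}\text{ nonblank}}\iota_{A_{ij}}\bigl(L(x_j)\bigr).$$

This gives at most βQ^s f(s,n−1) maps X_n → Y_n.

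*The sum family.* For each 1 ≤ j ≤ Q, each 1 ≤ a ≤ s − 1, each L′ ∈ 𝓛(s−a,n) and each L″ ∈ 𝓛(a,n), take the map

$$L'+L''\circ\pi_j .$$

This gives at most Q Σ_a f(a,n) f(s−a,n) maps.

We claim that the union of the two families is s-extending. Let T: U → Y_n be linear, with dim U ≤ s. We may assume U ≠ 0.

**Case 1: for some j, the restriction of π_j to U is neither zero nor injective.**

Put a = dim π_j(U) and U₀ = U ∩ ker π_j. Then 1 ≤ a ≤ s − 1 and dim U₀ ≤ s − a. Choose L′ ∈ 𝓛(s−a,n) agreeing with T on U₀.

The map T − L′ on U vanishes on U₀. So there is a linear map T′: π_j(U) → Y_n with

$$T(u)-L'(u)=T'(\pi_ju)\qquad(u\in U).$$

Choose L″ ∈ 𝓛(a,n) agreeing with T′ on π_j(U). Then L′ + L″∘π_j agrees with T on U.

**Case 2: for every j, the restriction of π_j to U is zero or injective.**

Let S be the set of j for which it is injective. Since U ≠ 0, the set S is nonempty. Choose H ∈ 𝓗 containing the images under T of a basis of U. Then T(U) ⊆ H.

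By the isolating property, there are a row i and a column j ∈ S such that A_{ij} = H and row i is blank on the rest of S. The map u ↦ u_j is injective on U. Therefore

$$u_j\longmapsto \iota_H^{-1}(T(u))\qquad(u\in U)$$

is a well-defined linear map into Y_{n−1}. Its domain is a subspace of X_{n−1} of dimension at most s. Choose L ∈ 𝓛(s,n−1) extending it.

Now let u ∈ U and consider the sum defining P_{i,L}(u). Columns outside S contribute zero, because those blocks of u vanish. Columns of S other than j are blank. Hence

$$P_{i,L}(u)=\iota_H(L(u_j))=T(u).$$

This proves the claim and the lemma. ∎

**Proposition 4.** *For 1 ≤ s ≤ τ ≤ n,*

$$f(s,n)\le\bigl(8Q^3\beta^nQ^n\bigr)^s .$$

*Proof.* Define c₁ = 1 and, for s ≥ 2,

$$c_s=2\sum_{a=1}^{s-1}c_ac_{s-a}.$$

Then c_s = 2^{s−1}C_{s−1}, where C_j ≤ 4^j is the j-th Catalan number. Thus c_s ≤ 8^{s−1}, and it suffices to prove

$$f(s,n)\le F(s,n):=c_s\,Q^{s-1}\bigl(Q^2(\beta Q)^n\bigr)^s .$$

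We use induction on s and, for fixed s, on n.

Let s = 1. Take an isolating array A with Q^{n−τ} columns whose labels are the elements of Y_n. Row i defines the linear map x ↦ Σ_j x_jA_{ij}, where the x_j are now the bits of x and the sum runs over the nonblank entries. Given u ≠ 0 and y ∈ Y_n, apply the isolating property to the support of u and the label y. The resulting map sends u to y. So by (2),

$$f(1,n)\le I(Q^n,Q^n)\le F(1,n).$$

Let s ≥ 2. If n = τ, then X_n = 𝔽₂ and there are only Q^n linear maps X_n → Y_n, so the bound holds. If n > τ, then Lemma 3 and the induction hypothesis give

$$f(s,n)\le \beta Q^sF(s,n-1)+Q\sum_{a=1}^{s-1}F(a,n)F(s-a,n)=\Bigl(\beta^{1-s}+\tfrac12\Bigr)F(s,n).$$

This is at most F(s,n), since β ≥ 2 and s ≥ 2. ∎

## 4. Proof of Theorem 1

We need two standard devices. The first is the use of Vandermonde vectors to obtain limited independence, as in [2]. The second is composition with a perfect hash family, as in [10].

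**Lemma 5.** *Let t = τ + 1 and n ≥ τ. Let b be a positive integer with 2^b ≥ t and τb ≤ Q^{n−τ}. Then, for 2 ≤ v ≤ Q^n,*

$$\mathrm{CAN}(t,2^b,v)\le Q^nf(\tau,n).$$

*Proof.* Let E be the field of order 2^b. Identify E^τ with an 𝔽₂-subspace of X_n, and put φ(ξ) = (ξ,ξ²,…,ξ^τ) for ξ ∈ E.

Form an array with columns ξ ∈ E and rows (L,y) ∈ 𝓛(τ,n) × Y_n. Its entries are L(φ(ξ)) + y.

Let ξ₀,…,ξ_τ be distinct columns and let y₀,…,y_τ ∈ Y_n. By the Vandermonde determinant, the vectors (1,φ(ξ_i)) are linearly independent over E. So the τ vectors φ(ξ_i) − φ(ξ₀), for 1 ≤ i ≤ τ, are independent over E, and hence over 𝔽₂. Thus some L ∈ 𝓛(τ,n) satisfies

$$L\bigl(\varphi(\xi_i)-\varphi(\xi_0)\bigr)=y_i-y_0\qquad(1\le i\le\tau).$$

The row (L, y₀ − L(φ(ξ₀))) has entry y_i in column ξ_i for every i. So the array is a covering array of strength t over Y_n. Finally, apply any surjection from Y_n onto a set of v symbols. ∎

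**Lemma 6.** *If b ≥ 2t is an integer and k ≥ t ≥ 2, then*

$$\mathrm{CAN}(t,k,v)\le\Bigl\lceil\frac{2t\log k}{b}\Bigr\rceil\,\mathrm{CAN}(t,2^b,v).$$

*Proof.* A uniformly random map {1,…,k} → {1,…,2^b} fails to be injective on a given t-set with probability at most

$$\binom t2 2^{-b}\le 2^{t-b}\le2^{-b/2}.$$

Take R = ⌈2t log k / b⌉ independent maps. The expected number of t-sets on which all of them fail is at most $\binom kt k^{-t}<1$. So there are maps h₁,…,h_R such that every t-set is mapped injectively by at least one of them.

Take a smallest covering array with 2^b columns. For each i, form the k-column array whose column x is column h_i(x) of that array. Stacking these R arrays gives a covering array of strength t. ∎

### The upper bound

Put r = log v ≥ 1 and τ = t − 1. Let D ≥ 2 be the least power of two with D² log D ≥ r, and let Q = D^D as before. We first check that

$$\log Q\le 2\lambda(v).\tag{4}$$

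If D = 2, then log Q = 2 and (4) is clear. If D ≥ 4, minimality gives (D/2)² log(D/2) < r. Since log(D/2) ≥ ½ log D ≥ 1, we get D² log D < 8r and D² < 4r. Hence

$$(\log Q)^2=(D^2\log D)\log D<8r\cdot\tfrac12\log(4r)=4\lambda(v)^2 .$$

By (4), it suffices to prove

$$\mathrm{CAN}(t,k,v)\le Q^{14t}\,v^{t-1}(v+\log k).\tag{5}$$

**Suppose v ≤ Q^{3t}.** Take a uniformly random array with N = ⌈tv^t ln(kv)⌉ rows. The expected number of pairs consisting of a t-set of columns and a tuple missing from it is

$$\binom kt v^t(1-v^{-t})^N<(kv)^te^{-N/v^t}\le1 .$$

So a covering array with N rows exists. Since 1 + ln v ≤ v, we have N ≤ tv·v^{t−1}(v + log k). Also tv ≤ Q^{4t}, so (5) holds.

**Suppose v > Q^{3t}.** Put n = ⌈r / log Q⌉. Since r ≤ D² log D = D log Q, we have

$$3t<n\le D,\qquad v\le Q^n<Qv .$$

In particular D ≥ 8. Therefore 8 ≤ Q and

$$\beta^n\le(6D^5)^D=6^DQ^5\le Q^6.$$

Proposition 4 now gives f(τ,n) ≤ (Q^{10}Q^n)^τ.

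Put b = Q^{n−2τ}. Then

$$\tau b\le Q^{n-\tau},\qquad b\ge2^t\ge2t,\qquad b\ge v/Q^{2t}.$$

By Lemma 5,

$$\mathrm{CAN}(t,2^b,v)\le Q^{10\tau}(Q^n)^t\le Q^{11t}v^t .$$

Moreover,

$$\Bigl\lceil\frac{2t\log k}{b}\Bigr\rceil\le1+\frac{2tQ^{2t}\log k}{v}\le Q^{3t}\,\frac{v+\log k}{v}.$$

Lemma 6 and the last two estimates give (5).

### The lower bound

We include the standard argument. Take a covering array with N rows. Clearly N ≥ v^t.

Keep only the rows showing a least frequent tuple in the first t − 2 columns, and delete those columns. The result is a covering array of strength two with k′ = k − t + 2 columns and N′ ≤ N/v^{t−2} rows.

For each column x, let A_x and B_x be the sets of rows containing its two least frequent symbols. These sets are disjoint, and |A_x| + |B_x| ≤ 2N′/v. Colour the rows red or blue, uniformly and independently. The event that A_x is entirely red and B_x is entirely blue has probability at least 2^{−2N′/v}.

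These k′ events are pairwise disjoint, because A_x ∩ B_y ≠ ∅ for x ≠ y. Hence log k′ ≤ 2N′/v, and so 2N ≥ v^{t−1} log k′. Adding N ≥ v^t gives the stated bound.

Finally, λ(v) = o(log v), so the two bounds give d(t,v) = v^{t−1+o(1)} for fixed t. This completes the proof of Theorem 1. ∎

## 5. Covering is cheaper than detecting

A *t-way interaction* is an assignment of symbols to t columns. Its *row set* is the set of rows that agree with it. In the detecting arrays studied in [13], distinct t-way interactions necessarily have distinct row sets. Theorem 1, together with a routine count, shows that this requirement alone costs almost a factor v.

**Corollary 7.** *Fix t ≥ 2, let v → ∞, and let k ≥ 2^v. Suppose that distinct t-way interactions have distinct row sets in an N × k array over v symbols. Then*

$$N\ge v^{1-o(1)}\,\mathrm{CAN}(t,k,v).$$

*Proof.* Choose an interaction on the first t − 1 columns whose row set has size m ≤ N/v^{t−1}. For each remaining column, extend this interaction by a symbol that is least frequent in that column on those m rows.

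The row sets of these extensions are k − t + 1 distinct subsets of an m-set, each of size at most m/v. Thus

$$k-t+1\le\sum_{j\le m/v}\binom mj\le v^{m/v}(1+1/v)^m\le(ev)^{m/v}.$$

It follows that N ≥ v^t log(k−t+1)/log(ev). Since log k ≥ v, Theorem 1 gives CAN(t,k,v) ≤ v^{t−1+o(1)} log k, and the corollary follows. ∎

## 6. What remains open

Theorem 1 determines the exponent of v, but it does not decide whether d(t,v) = O_t(v^{t−1}) for t ≥ 3. It also gives no improvement when v is fixed and t grows. The constants have not been optimized, and the bound improves on earlier ones only when v is very large in terms of t.
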